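# The exact form of the Roos axiom for quasi-coherent sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a quasi-compact semi-separated scheme $X$, we prove that the category of quasi-coherent sheaves satisfies the Roos axiom AB4\*-$n$ if and only if $X$ has cohomological dimension at most $n$. Every Noetherian scheme satisfies the axiom for some $n$. One can take $n=\dim X$ when this is finite, and we give sharp bounds that do not involve the Krull dimension. For quasi-compact quasi-separated schemes the axiom can fail for every $n$, and products are exact if and only if the scheme is affine.

## 1. Introduction

Throughout, $X$ is a nonempty quasi-compact quasi-separated (qcqs) scheme. Let $\operatorname{Qc}X$ be its category of quasi-coherent sheaves, and let $\prod^{(i)}$ be the right derived functors of the product in $\operatorname{Qc}X$. The axiom AB4\*-$n$ of Roos [Ro] says that $\prod^{(i)}$ vanishes on all families for $i>n$. Define:

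- $\rho(X)$, the least $n\ge0$ for which $\operatorname{Qc}X$ satisfies AB4\*-$n$, or $\infty$ if there is none;
- $\operatorname{cd}(X)$, the least $n\ge 0$ such that $H^i(X,F)=0$ for all $i>n$ and all $F\in\operatorname{Qc}X$;
- $\delta(X)$, the maximum of $\operatorname{cd}(U\cap V)$ over affine opens $U,V\subset X$.

The last two numbers are finite, and $\delta(X)=0$ if $X$ is semi-separated.

### Previously known results

The best results I know of are the following.

- If $X$ is semi-separated and covered by $N$ affine opens, then $\rho(X)\le N-1$. This is due to Hogadi–Xu [HX, Remark 3.3] and Herbera–Pitsch–Saorín–Virili [HPSV, Theorem 8.27]; see also [P1, Theorem 1.4]. When vector bundles generate $\operatorname{Qc}X$, the bound $\rho(X)\le\operatorname{cd}(X)$ follows from [Ro, Theorem 1.3].
- If $X$ is Noetherian of finite dimension $d$, Positselski proved $\rho(X)\le 2d+1$ [P2, Theorem 6.10.1]. He also proved $\rho(X)\le d+M$, where $M$ depends on an affine covering [P1, Theorem 2.12]. He asked whether $\rho(X)$ is finite for all Noetherian schemes [P1, Question 4.9].
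- Roos computed $\rho$ for punctured spectra of Noetherian local rings [Ro, §1.3].
- Kanda proved that a Noetherian scheme with an ample family of line bundles has exact products only if it is affine [Ka, Theorem 1.1].

### New results

**Theorem A.**

1. *If $X$ is quasi-compact and semi-separated, then $\rho(X)=\operatorname{cd}(X)$.*
2. *If $X$ is Noetherian, possibly of infinite Krull dimension, then*
$$\operatorname{cd}(X)\ \le\ \rho(X)\ \le\ \min\{\operatorname{cd}(X)+\delta(X),\ \dim X\}\ <\ \infty .$$

Part (1) replaces the bound $N-1$ by the exact value. Part (2) answers Positselski's question and improves $2d+1$ to $d$, which is attained by $\mathbb P^d$.

Finiteness alone is the easy part of (2). It can also be read off from the known boundedness of the derived coherator [St, Tag 0CSS], which is used for a related purpose in [SB, Lemma 2.6]. The main content of Theorem A is the lower bound and the optimal upper bounds.

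The term $\delta(X)$ cannot be dropped.

**Theorem B.** *For every field $k$ and all integers $1\le b<a$, there is a smooth irreducible $k$-scheme $X$ of finite type with $\operatorname{cd}(X)=a$, $\delta(X)=b$ and $\rho(X)=a+b$.*

Nor can the hypothesis "semi-separated or Noetherian" be dropped.

**Theorem C.** *There is a qcqs scheme $X$, whose reduction is the affine plane with doubled origin, and a sequence of finite length sheaves $\mathcal B_n\in\operatorname{Qc}X$, such that $\prod_n^{(i)}\mathcal B_n\ne0$ for all $i\ge3$. Thus $\rho(X)=\infty$. Moreover, $D(\operatorname{Qc}X)$ is not left-complete.*

For $n=0$ no extra hypothesis is needed. The next theorem extends Kanda's theorem to all qcqs schemes.

**Theorem D.** *For a qcqs scheme $X$, products in $\operatorname{Qc}X$ are exact if and only if $X$ is affine.*

In §8 we also give a negative answer to the other question left open in [P1], which concerns dilute sheaves. We do not give a closed formula for $\rho(X)$ on a general non-semi-separated Noetherian scheme.

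## 2. Preliminaries

Let $D(X)$ be the derived category of $\mathcal O_X$-modules with quasi-coherent cohomology. We write $\mathcal H^i$ for cohomology sheaves and $H^i(X,-)$ for ordinary sheaf hypercohomology. In §§2–4, $\otimes$ is the derived tensor product.

The support of a complex is the set of points where its stalk is not acyclic. For a subset $\Sigma\subset X$, let $D^{\le0}_\Sigma$ consist of the objects of $D(X)$ with support in $\Sigma$ and with $\mathcal H^i=0$ for $i>0$.

We use the following standard facts.

**(F1)** For a morphism $f\colon Y\to X$ of qcqs schemes, $Rf_*$ maps $D(Y)$ to $D(X)$ and is right adjoint to $Lf^*$. It commutes with direct sums, satisfies the projection formula, and maps $D^{\le0}(Y)$ into $D^{\le m}(X)$ for some $m$ [St, Tags 08D5, 08DZ, 08EU]. This applies in particular to $R\Gamma(X,-)$.

**(F2)** The category $D(X)$ is compactly generated, and its compact objects are the perfect complexes [BV, Theorem 3.1.1]. Hence it has products, and the perfect complexes form a set up to isomorphism. Given a quasi-compact open $U$, an object $E\in D(X)$ and a map $s\colon\mathcal O_U\to E|_U$, there is a map $Q\to E$ with $Q$ perfect such that $s$ factors through $Q|_U$ [St, Tag 09IM].

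**(F3)** If $X$ is semi-separated or Noetherian, then $D(\operatorname{Qc}X)\to D(X)$ is an equivalence [St, Tags 08DB, 09T4].

**(F4)** If $X$ is Noetherian and $F$ is coherent, there is a perfect $P\in D^{\le0}_{\operatorname{Supp}F}$ with $\mathcal H^0P\cong F$. This is the Lipman–Neeman approximation theorem [LN, Theorem 4.1], in its version with supports [St, Tag 08ES].

**(F5)** Every qcqs scheme admits an affine morphism to a Noetherian scheme [TT, Theorem C.9].

The number $\delta(X)$ can be computed from the pairwise intersections in a single finite affine covering, and so is finite. Indeed, let $\Delta\colon X\to X\times X$ be the diagonal and let $F\in\operatorname{Qc}X$. The quasi-coherent sheaf $R^q\Delta_*F$ has sections $H^q(U\cap V,F)$ over $U\times V$, for $U,V$ affine. Its vanishing can be tested on one covering, and every quasi-coherent sheaf on $U\cap V$ extends to $X$.

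**Lemma 2.1.** *Suppose that $H^i(X,F)=0$ for all $i>c$ and all quasi-coherent sheaves $F$ supported in $\Sigma$. Then the same holds for all $F\in D_\Sigma^{\le0}$.*

*Proof.* Fix $i>c$. By (F1), $H^i(X,F)=H^i(X,\tau_{\ge-m}F)$ for $m\gg0$. For bounded complexes, use induction on the number of nonzero cohomology sheaves. ∎

Let $\rho'(X)$ be the least $n\ge0$ such that every product in $D(X)$ of objects of $D^{\le0}(X)$ lies in $D^{\le n}(X)$.

**Lemma 2.2.** *For every qcqs scheme $X$, the number $\rho'(X)$ is finite. If $X$ is semi-separated or Noetherian, then $\rho(X)=\rho'(X)$.*

*Proof.* For affine $X$ we have $\rho'(X)=0$. Suppose $X=U\cup V$ with $U,V$ quasi-compact open, and suppose $\rho'$ is finite for $U$, $V$ and $U\cap V$. Take the product of the Mayer–Vietoris triangles
$$M_\lambda\to Rj_{U*}(M_\lambda|_U)\oplus Rj_{V*}(M_\lambda|_V)\to Rj_{U\cap V*}(M_\lambda|_{U\cap V})\to M_\lambda[1].$$
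By (F1), the direct images preserve products and have finite amplitude. Hence $\rho'(X)<\infty$. Induction on the size of an affine covering proves finiteness, first for separated $X$ and then in general.

Let $n=\rho'(X)$ and $M_\lambda\in D^{\le0}(X)$. Since $\prod\tau_{\le-1}M_\lambda\in D^{\le n-1}(X)$, we have
$$\mathcal H^n\Big(\prod M_\lambda\Big)\cong\mathcal H^n\Big(\prod\mathcal H^0M_\lambda\Big),$$
with both products taken in $D(X)$. So $\rho'(X)$ is attained on a family of sheaves.

In $D(\operatorname{Qc}X)$, the product of a family of sheaves is the termwise product of their injective resolutions. Its cohomology sheaves are therefore the $\prod^{(i)}$. Now apply (F3). ∎

Theorem A therefore follows from the next statement, which is proved in §§3–4.

**Theorem 2.3.** *For every qcqs scheme $X$,*
$$\operatorname{cd}(X)\le\rho'(X)\le\operatorname{cd}(X)+\delta(X).$$
*If $X$ is Noetherian, then also $\rho'(X)\le\dim X$.*

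## 3. The upper bounds

Fix a family $M_\lambda\in D^{\le0}(X)$, and let $N=\prod M_\lambda$ in $D(X)$.

**Proposition 3.1.** *Let $\Sigma\subset X$ be a subset, and assume that $\Sigma=X$ or that $X$ is Noetherian. Suppose that $H^i(X,F)=0$ for all $i>c$ and all quasi-coherent sheaves $F$ supported in $\Sigma$. Then*
$$H^i(X,F\otimes N)=0\qquad\text{for all } i>c \text{ and all } F\in D_\Sigma^{\le0}.$$

*Proof.* We first show:

$(*)$ Every quasi-coherent sheaf $F$ supported in $\Sigma$ is a quotient of a direct sum of sheaves $\mathcal H^0P$, with $P\in D^{\le0}_\Sigma$ perfect.

If $X$ is Noetherian, apply (F4) to the coherent subsheaves of $F$. If $\Sigma=X$, choose an affine morphism $\pi\colon X\to X_0$ with $X_0$ Noetherian, and apply the Noetherian case to $\pi_*F$. This suffices because $\pi^*\pi_*F\to F$ is surjective and $\pi^*\mathcal H^0P=\mathcal H^0L\pi^*P$ for $P\in D^{\le0}(X_0)$.

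Next, the proposition holds for perfect $P\in D^{\le0}_\Sigma$. Indeed, for $i>c$, Lemma 2.1 gives
$$H^i(X,P\otimes N)=\operatorname{Hom}(P^\vee,N[i])=\prod_\lambda H^i(X,P\otimes M_\lambda)=0 .$$

Suppose that the proposition fails. By Lemma 2.2, $N$ is bounded above. By (F1), there is then a largest integer $t>c$ such that the functor $T=H^t(X,-\otimes N)$ is nonzero on $D^{\le0}_\Sigma$. Maximality of $t$ has two consequences.

- For $F\in D_\Sigma^{\le0}$ we have $H^i(X,\tau_{\le-1}F\otimes N)=0$ for $i\ge t$. Hence $T(F)\cong T(\mathcal H^0F)$.
- The functor $T$ takes surjections of quasi-coherent sheaves supported in $\Sigma$ to surjections.

The first consequence gives $T(\mathcal H^0P)=T(P)=0$ for perfect $P\in D_\Sigma^{\le0}$. Since $T$ commutes with direct sums, the second consequence and $(*)$ show that $T$ vanishes on all quasi-coherent sheaves supported in $\Sigma$. By the first consequence again, $T$ vanishes on $D_\Sigma^{\le0}$. This is a contradiction. ∎

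*Proof of the upper bounds in Theorem 2.3.* Let $j\colon U\to X$ be the inclusion of an affine open. By the projection formula,
$$\Gamma(U,\mathcal H^nN)=H^n(U,N)=H^n(X,Rj_*\mathcal O_U\otimes N).$$
The sheaf $F_q=R^qj_*\mathcal O_U$ has sections $H^q(U\cap V,\mathcal O)$ over an affine open $V$. So it vanishes unless $0\le q\le\delta(X)$. Filtering $Rj_*\mathcal O_U$ by its truncations, we see that $\mathcal H^nN|_U=0$ provided that
$$H^{n-q}(X,F_q\otimes N)=0\qquad\text{for }0\le q\le\delta(X).\tag{1}$$
Proposition 3.1 with $\Sigma=X$ gives (1) for $n>\operatorname{cd}(X)+\delta(X)$.

Now let $X$ be Noetherian of finite dimension $d$, and put
$$\Sigma_q=\{x\in X:\dim\mathcal O_{X,x}\ge q\}.$$
By flat base change, the stalk of $F_q$ at $x$ is $H^q(U\times_X\operatorname{Spec}\mathcal O_{X,x},\mathcal O)$. Grothendieck's vanishing theorem shows that $F_q$ is supported in $\Sigma_q$.

A closed subset of $X$ contained in $\Sigma_q$ has dimension at most $d-q$. So coherent sheaves supported in $\Sigma_q$ have no cohomology above degree $d-q$. The same follows for quasi-coherent sheaves by taking directed unions. Proposition 3.1 with $\Sigma=\Sigma_q$ and $c=d-q$ gives (1) for $n>d$. ∎

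## 4. The lower bound

Put $c=\operatorname{cd}(X)$. Call a morphism $\varphi\colon Q\to\mathcal O_X$ in $D(X)$ a *cover* if $Q$ is perfect and $\mathcal H^0(\varphi)$ is surjective. A trace argument shows that no cover kills all cohomology classes of degree $c$.

**Lemma 4.1.** *For every cover $\varphi\colon Q\to\mathcal O_X$, there are $L\in D^{\le0}(X)$ and $\theta\colon\mathcal O_X\to L[c]$ with $\theta\circ\varphi\neq0$.*

*Proof.* Choose $M\in\operatorname{Qc}X$ and a nonzero class $\eta\in H^c(X,M)$.

Over an affine open $U$, the map $\varphi$ has a section, because $\operatorname{Hom}(\mathcal O_U,Q|_U)=\Gamma(U,\mathcal H^0Q)$. Hence $\varphi\otimes1\colon Q\otimes M\to M$ is surjective on $\mathcal H^0$.

Put $L=\tau_{\le0}(Q\otimes M)$, and form a triangle $K\to L\to M\to K[1]$. Then $K\in D^{\le0}(X)$, so $H^{c+1}(X,K)=0$ by Lemma 2.1. Thus $\eta$ lifts to a map $\theta\colon\mathcal O_X\to L[c]$. Let $\theta'\colon\mathcal O_X\to Q\otimes M[c]$ be its composite with the truncation map, so that $(\varphi\otimes1)\circ\theta'=\eta$.

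It is enough to prove $\theta'\circ\varphi\ne0$. Consider the trace map
$$\operatorname{Hom}(Q,Q\otimes M[c])\cong H^c(X,Q^\vee\otimes Q\otimes M)\xrightarrow{\ \mathrm{ev}\otimes1\ }H^c(X,M).$$
The first isomorphism sends $\theta'\circ\varphi$ to $\varphi^\vee\otimes\theta'$, where $\varphi^\vee\colon\mathcal O_X\to Q^\vee$ is dual to $\varphi$. Since $\mathrm{ev}\circ(\varphi^\vee\otimes1_Q)=\varphi$, the trace of $\theta'\circ\varphi$ is $(\varphi\otimes1)\circ\theta'=\eta\neq0$. ∎

*Proof of the lower bound in Theorem 2.3.* Let $\varphi$ run over a set of representatives of the isomorphism classes of covers. Choose $L_\varphi$ and $\theta_\varphi$ by Lemma 4.1, and put $N=\prod_\varphi L_\varphi$. The maps $\theta_\varphi$ define $\xi\colon\mathcal O_X\to N[c]$, and $\xi\circ\varphi\ne0$ for every cover $\varphi$.

Suppose that $\mathcal H^cN=0$. In the triangle
$$E\to\mathcal O_X\xrightarrow{\ \xi\ } N[c]\to E[1],$$
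the first map is then surjective on $\mathcal H^0$. So it has a section over each member $U_i$ of a finite affine covering. By (F2), this section factors through $Q_i|_{U_i}$ for some map $Q_i\to E$ with $Q_i$ perfect.

The composite $\bigoplus_i Q_i\to E\to\mathcal O_X$ is a cover whose composite with $\xi$ is zero. This is a contradiction. Hence $\mathcal H^cN\neq0$, and $\rho'(X)\ge c$. ∎

This completes the proofs of Theorem 2.3 and Theorem A.

## 5. Sharpness: proof of Theorem B

We record two formulas that are also used later. Let $f_0,\dots,f_b$ be elements of a ring, with $b\ge1$, and let $W=\bigcup D(f_i)$. For any module $C$, the Čech complex gives
$$H^b(W,\widetilde C)=\varinjlim_{s\ge1}\ C/(f_0^s,\dots,f_b^s)C,\tag{2}$$
with transition maps given by multiplication by $f_0\cdots f_b$.

Next, let $Y$ be a projective space over a Noetherian ring, with homogeneous coordinates $t_i$. For $M_n\in\operatorname{Qc}Y$ we have
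$$\Gamma\Big(D_+(t_i),\ \prod\nolimits_n^{(q)}M_n\Big)=\varinjlim_r\ \prod_nH^q(Y,M_n(r)),\tag{3}$$
with transition maps given by multiplication by $t_i$. To see this, apply the exact functor $\Gamma(D_+(t_i),-)=\varinjlim_r\operatorname{Hom}(\mathcal O(-r),-)$ to the product of injective resolutions of the $M_n$.

**The scheme.** Let $S=k[y_0,\dots,y_b]$ and $Y=\mathbb P^a_S$, with coordinates $t_0,\dots,t_a$. Let $W\subset D_+(t_0)$ be the open set where not all the $y_i$ vanish. Form $X$ by gluing a second copy $U$ of $D_+(t_0)$ to $Y$ along $W$. This scheme is smooth, irreducible and of finite type over $k$.

We have $\operatorname{cd}(Y)=a$ and $\operatorname{cd}(W)\le b<a$. So Mayer–Vietoris gives $\operatorname{cd}(X)\le a$. In the covering of $X$ by $U$ and the $D_+(t_i)$, each pairwise intersection is separated and is covered by at most $b+1$ affine opens. So $\delta(X)\le b$. By Theorem A, all three equalities of Theorem B follow once we prove $\rho(X)\ge a+b$.

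**The family.** For $n\ge1$, put
$$B_n=S/(y_0^n,\dots,y_b^n),\qquad M_n=\mathcal O_Y(-n-a)\otimes_SB_n .$$
Let $j\colon Y\to X$ be the inclusion. Since $M_n|_W=0$, each $Rj_*M_n$ is a sheaf. The product of these sheaves in $D(X)$ is $Rj_*N$, where $N=\prod M_n$ in $D(Y)$.

By Theorem A, $N\in D^{\le a}(Y)$. Since $\operatorname{cd}(W)\le b$, we obtain
$$\Gamma(U,\mathcal H^{a+b}Rj_*N)=H^{a+b}(W,N)=H^b(W,\mathcal H^aN).$$
We show that this group is nonzero. By (3), the restriction of $\mathcal H^aN$ to $D_+(t_0)$ corresponds to the module
$$C=\varinjlim_r\ \prod_nH^a(Y,M_n(r)).$$
The group $H^a(Y,M_n(r))$ is the free $B_n$-module on the monomials $t_0^{-e_0}\cdots t_a^{-e_a}$ with all $e_i\ge1$ and $\sum e_i=n+a-r$. Let $\xi\in C$ be represented at stage $r=0$ by $(t_0^{-n}t_1^{-1}\cdots t_a^{-1})_n$.

If $H^b(W,\widetilde C)=0$, then by (2) there is an $s\ge1$ with
$$(y_0\cdots y_b)^{s-1}\xi\in(y_0^s,\dots,y_b^s)C .$$
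This relation holds at some finite stage $r$. Take $n>\max(r,s)$, and compare the coefficients of $t_0^{r-n}t_1^{-1}\cdots t_a^{-1}$ in the $n$-th factor. We get $(y_0\cdots y_b)^{s-1}\in(y_0^s,\dots,y_b^s)B_n$, which is false. Hence $\rho(X)\ge a+b$. ∎

## 6. Failure of the axiom: proof of Theorem C

The construction is modelled on Verdier's example of an injective module with nonzero higher cohomology on a quasi-compact open set [SGA6, Exposé II, Appendice I]. We add a nilpotent variable, which produces nonzero classes in all large degrees.

Let $k$ be a field, and put
$$S=k[x,y],\qquad A=S[\varepsilon]/(\varepsilon^2),\qquad B_m=S/(x^m,y^m),\qquad T=\bigoplus_{m\ge1}B_m .$$
Let $\varepsilon$ act as zero on $T$, and let $R=A\oplus T$ be the $A$-algebra with $T^2=0$. We regard $A$-modules and $S$-modules as $R$-modules through the surjections $R\to A\to S$.

Put $U_1=\operatorname{Spec}A$ and $U_2=\operatorname{Spec}R$. Since $T[1/x]=T[1/y]=0$, the open subschemes $D(x)\cup D(y)$ of $U_1$ and of $U_2$ are canonically isomorphic. Call this scheme $W$, and set
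$$X=U_1\cup_WU_2 .$$
This is a qcqs $A$-scheme, and its reduction is the plane with doubled origin. Let $j_1,j_2$ be the inclusions of $U_1,U_2$. Let $\mathcal B_n=j_{2*}\widetilde{B_n}$. It is a skyscraper sheaf of finite length at the origin of $U_2$.

Write $\mathrm E^i(M)=\operatorname{Ext}^i_{\operatorname{Qc}X}(\mathcal O_X,M)$. These are the derived functors of $\Gamma(X,-)$ computed in $\operatorname{Qc}X$. On this scheme they differ from $H^i(X,M)$.

For $s\ge1$, put $T_s=\{r\in R: x^sr=y^sr=0\}$. Multiplication by $xy$ defines maps $T_{s+1}\to T_s$.

**Lemma 6.1.** *For $p\ge0$, there is an isomorphism of $A$-modules*
$$\mathrm E^{p+3}(\mathcal B_n)\cong\varinjlim_s\operatorname{Ext}^p_R(T_s,B_n).$$

*Proof.* We first establish three properties of an injective object $J$ of $\operatorname{Qc}X$.

(a) *The $R$-module $J(U_2)$ is injective.* The sheaf $J$ embeds in $j_{1*}\widetilde{I_1}\oplus j_{2*}\widetilde{I_2}$ for suitable injective modules $I_1$ over $A$ and $I_2$ over $R$. So it is a direct summand of this sheaf. The second term restricts to $\widetilde{I_2}$ on $U_2$. The first restricts to the direct image of $\widetilde{I_1}|_W$ under $W\to U_2$. Since $A$ is Noetherian, $\widetilde{I_1}|_W$ is injective in $\operatorname{Qc}W$ [H1, Theorem II.7.18]. Direct image under $W\to U_2$ preserves injectives, because its left adjoint is exact. This proves (a).

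(b) *We have $H^q(X,J)=0$ for $q\ne0,2$, and $H^2(X,J)=H^1(W,J)$.* Any $\mathcal O_X$-module extension of $\mathcal O_X$ by $J$ is quasi-coherent, and hence splits. So $H^1(X,J)=0$. The rest follows from Mayer–Vietoris, since $U_1,U_2$ are affine and $\operatorname{cd}(W)\le1$.

(c) *There is a natural isomorphism $H^1(W,J)\cong\varinjlim_s\operatorname{Hom}_R(T_s,J(U_2))$.* Put $I=J(U_2)$, and apply the exact functor $\operatorname{Hom}_R(-,I)$ to
$$0\to T_s\to R\xrightarrow{(x^s,\,y^s)}R^2 .$$
This gives $I/(x^s,y^s)I\cong\operatorname{Hom}_R(T_s,I)$, compatibly with the transition maps given by $xy$. Now use (2).

Let $J^\bullet$ be an injective resolution of $\mathcal B_n$ in $\operatorname{Qc}X$. By (a), $J^\bullet(U_2)$ is an injective resolution of the $R$-module $B_n$. Consider the spectral sequence of $A$-modules
$$E_1^{p,q}=H^q(X,J^p)\ \Longrightarrow\ H^{p+q}(X,\mathcal B_n).$$
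By (b) and (c), its second page is concentrated in the two rows
$$E_2^{p,0}=\mathrm E^p(\mathcal B_n),\qquad E_2^{p,2}=\varinjlim_s\operatorname{Ext}_R^p(T_s,B_n).$$
The abutment vanishes in positive degrees, because $\mathcal B_n$ is a skyscraper sheaf. Hence $d_3\colon E_3^{p,2}\to E_3^{p+3,0}$ is an isomorphism for all $p\ge0$. ∎

**Lemma 6.2.** *For all $n\ge1$ and $i\ge3$, we have $x^{n-1}\,\mathrm E^i(\mathcal B_n)\ne0$.*

*Proof.* Put $p=i-3$. Since $x$ is a nonzerodivisor on $A$, we have $T_s=\bigoplus_mT_{s,m}$, where $T_{s,m}\subset B_m$ is the submodule killed by $x^s$ and $y^s$. For $m\ge s$, the module $T_{s,m}$ is isomorphic to $B_s$, with generator $g_{s,m}=(xy)^{m-s}$.

Define $u\colon T_n\to B_n$ by sending $g_{n,m}$ to $1$ for every $m\ge n$, and the summands with $m<n$ to zero. For $s\ge n$, define $v_s\colon S\to T_s$ by $1\mapsto g_{s,s}$. The transition map $T_s\to T_n$ sends $g_{s,s}$ to $g_{n,s}$. So the composite
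$$S\xrightarrow{v_s}T_s\to T_n\xrightarrow{u}B_n$$
is the quotient map $\pi\colon S\to B_n$, for every $s\ge n$.

Let $e\in\operatorname{Ext}^p_R(B_n,B_n)$ be the $p$-th Yoneda power of the extension
$$0\to B_n\xrightarrow{\ \varepsilon\ }A/(x^n,y^n)\to B_n\to0 .$$
We claim that $x^{n-1}u^*e$ has nonzero image in $\varinjlim_s\operatorname{Ext}^p_R(T_s,B_n)$.

Otherwise it vanishes at some stage $s\ge n$. Pulling back along $v_s$ gives $x^{n-1}\pi^*e=0$ in $\operatorname{Ext}^p_R(S,B_n)$. Restricting scalars along $A\to R$ gives the same equation in $\operatorname{Ext}_A^p(S,B_n)$. The free resolution
$$\cdots\xrightarrow{\ \varepsilon\ }A\xrightarrow{\ \varepsilon\ }A\to S\to0$$
identifies this last group with $B_n$. Reduction modulo $(x^n,y^n)$ maps the resolution to the $p$-fold extension defining $e$, so $\pi^*e$ corresponds to $\pm1$. But $x^{n-1}\ne0$ in $B_n$. This proves the claim, and Lemma 6.1 finishes the proof. ∎

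*Proof of Theorem C.* The locus where $x$ is invertible is the affine open $X_x=\operatorname{Spec}A[1/x]$. Since $X$ is qcqs, $\Gamma(X_x,F)=\Gamma(X,F)[1/x]$ for all $F\in\operatorname{Qc}X$. The functor $\Gamma(X,-)$ preserves products. So for any complexes $J_n^\bullet$ in $\operatorname{Qc}X$, the termwise product satisfies
$$\Gamma\Big(X_x,\ \mathcal H^i\prod_nJ_n^\bullet\Big)=\Big(\prod_nH^i\,\Gamma(X,J_n^\bullet)\Big)[1/x].\tag{4}$$

Let $J_n^\bullet$ be an injective resolution of $\mathcal B_n$, and fix $i\ge3$. By Lemma 6.2, there are elements $z_n\in\mathrm E^i(\mathcal B_n)$ with $x^{n-1}z_n\ne0$. No power of $x$ kills $(z_n)_n$. So (4) gives $\prod_n^{(i)}\mathcal B_n\neq0$.

For the last assertion we follow the method of Neeman [Ne]. Let $M=\bigoplus_{n\ge3}\mathcal B_n[n]$ in $D(\operatorname{Qc}X)$. The truncations $\tau_{\ge-m}M$ are the finite partial products of the $\mathcal B_n[n]$. Their homotopy limit is therefore $\prod_{n\ge3}\mathcal B_n[n]$, which is represented by $\prod_{n\ge3} J_n^\bullet[n]$.

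By (4), the sheaf $\mathcal H^0$ of this complex has sections $\big(\prod_{n\ge3}\mathrm E^n(\mathcal B_n)\big)[1/x]$ over $X_x$. This module is nonzero by Lemma 6.2. Since $\mathcal H^0M=0$, the object $M$ is not the homotopy limit of its truncations. So $D(\operatorname{Qc}X)$ is not left-complete. ∎

## 7. Exact products: proof of Theorem D

By Theorem C, $\rho$ and $\rho'$ can differ on qcqs schemes. So Theorem D needs an argument inside the abelian category. We use four further standard facts.

- **(G1)** A quasi-coherent sheaf on a qcqs scheme is the directed union of its quasi-coherent subsheaves of finite type [St, Tag 01PG].
- **(G2)** If finitely many global functions $f_i$ generate the unit ideal of $\Gamma(X,\mathcal O_X)$ and each $X_{f_i}$ is affine, then $X$ is affine [H2, Exercise II.2.17].
- **(G3)** If $Y\to X$ is integral and surjective and $Y$ is affine, then $X$ is affine [St, Tag 05YU].
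- **(G4)** If the limit of a directed inverse system of qcqs schemes with affine transition maps is affine, then some member of the system is affine [St, Tag 01Z6].

Products are exact on an affine scheme. Conversely, assume that products in $\operatorname{Qc}X$ are exact.

**Step 1: a universal epimorphism.** This step is Grothendieck's construction of a projective effacement (compare [Ro, Corollary 1.4]). Let $P_\lambda\to\mathcal O_X$ represent all isomorphism classes of epimorphisms from quasi-coherent sheaves of finite type. Their product is an epimorphism. Pull it back along the diagonal $\mathcal O_X\to\prod_\lambda\mathcal O_X$. We obtain an epimorphism $E\to\mathcal O_X$ that factors through every $P_\lambda\to\mathcal O_X$.

By (G1) and quasi-compactness, it restricts to an epimorphism $\varphi\colon P\to\mathcal O_X$ on some subsheaf $P\subset E$ of finite type. By (G1) again, $\varphi$ factors through every epimorphism onto $\mathcal O_X$ in $\operatorname{Qc}X$.

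Choose a finite affine covering $X=\bigcup U_i$. Let $\mathcal I_i$ be the ideal sheaf of the reduced complement of $U_i$. Then $\sum\mathcal I_i=\mathcal O_X$, so the composite
$$\bigoplus_i\mathcal I_iP\to P\xrightarrow{\ \varphi\ }\mathcal O_X$$
is an epimorphism. Factoring $\varphi$ through it gives endomorphisms $a_i$ of $P$ with
$$a_i(P)\subset\mathcal I_iP,\qquad\varphi\circ\sum_i a_i=\varphi.\tag{5}$$

**Step 2: the case where $X$ is integral and normal.** Let $K$ be the function field, and let $P_K$ be the generic stalk of $P$. It is a finite-dimensional $K$-vector space. With indeterminates $t_i$, write
$$\det\Big(1-\sum_it_ia_i\ \Big|\ P_K\Big)=1+\sum_{\alpha\ne0}c_\alpha t^\alpha,\qquad c_\alpha\in K .$$
By (5), the nonzero functional $\varphi_K$ kills the image of $1-\sum a_i$. Setting all $t_i=1$ therefore gives $\sum_{\alpha\neq0} c_\alpha=-1$.

Let $z\in X$, and let $V$ be a valuation ring of $K$ containing $\mathcal O_{X,z}$. Let $L\subset P_K$ be the $V$-span of the image of $P_z$. It is finitely generated and torsion-free, hence free, and it spans $P_K$. By (5), $a_iL\subset\mathcal I_{i,z}L$. Computing the determinant in a basis of $L$, we find
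$$c_\alpha\in V,\qquad\text{and}\qquad c_\alpha\in\mathcal I_{i,z}V\ \text{ whenever }\alpha_i>0 .$$
By normality, $\mathcal O_{X,z}$ is the intersection of all such rings $V$. Hence each $c_\alpha$ is a global function on $X$.

Suppose that $\alpha_i>0$ and $z\notin U_i$. Choosing $V$ to dominate $\mathcal O_{X,z}$, we see that $c_\alpha$ vanishes at $z$. Thus $X_{c_\alpha}$ is a principal open subset of $U_i$, and so it is affine. By (G2), $X$ is affine.

**Step 3: the general case.** If $f\colon Y\to X$ is affine, then $f_*$ is exact, faithful and preserves products. So products in $\operatorname{Qc}Y$ are exact too. (For closed immersions this is noted in [Ka].)

Suppose that $X$ is not affine. By (G4) and Zorn's lemma, $X$ has a minimal non-affine closed subscheme $Z$. Applying (G3) to $Z_{\mathrm{red}}\to Z$ shows that $Z$ is reduced. If $Z$ were the union of two proper closed subsets $Z_1,Z_2$, then (G3) applied to $Z_1\sqcup Z_2\to Z$ would show that $Z$ is affine. So $Z$ is integral.

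The normalization of $Z$ is integral, normal and affine over $X$. By Step 2 it is affine. By (G3), $Z$ is affine, a contradiction. ∎

## 8. Dilute sheaves are not adjusted to products

Following Murfet, a quasi-coherent sheaf $M$ is *dilute* if $H^i(U,M)=0$ for all $i>0$ and all opens $U$ whose inclusion in $X$ is an affine morphism (see [P2, §4.2]). Positselski asked whether families of dilute sheaves on a quasi-compact semi-separated scheme are adjusted to products [P1, Question 3.14]. They need not be.

**Proposition 8.1.** *There are dilute vector bundles $M_n$ on $\mathbb P^2_k$ with $\prod_n^{(1)}M_n\ne0$.*

*Proof.* Consider the $n\times(n+2)$ matrix whose $i$-th row has $t_0,t_1,t_2$ in columns $i,i+1,i+2$ and zeros elsewhere. It has rank $n$ at every point. So it defines an exact sequence of vector bundles
$$0\to M_n\to\mathcal O(-2)^{n+2}\to\mathcal O(-1)^n\to0 .$$
All cohomology of $M_n$ on $\mathbb P^2$ vanishes. Any other nonempty open set with affine inclusion is the complement of a curve, and so is affine. Thus $M_n$ is dilute.

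The graded module $\bigoplus_dH^1(\mathbb P^2,M_n(d+1))$ is the cokernel of the matrix over $k[t_0,t_1,t_2]$, so it is generated in degree $0$. Its dimension in degree $d\ge0$ is at least
$$n\binom{d+2}2-(n+2)\binom{d+1}2=(d+1)(n-d).$$
This is positive for $d=n-1$. Hence there is an element $z_n\in H^1(\mathbb P^2,M_n(1))$ whose product with some monomial of degree $n-1$ is nonzero.

If $\prod^{(1)}_nM_n=0$, then (3) gives an $r$ with $t_i^rz_n=0$ for all $i$ and all $n$. For $n>3r$, every monomial of degree $n-1$ is divisible by some $t_i^r$. This is a contradiction. ∎

## References

[BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003).

[H1] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

[H2] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[HPSV] D. Herbera, W. Pitsch, M. Saorín, S. Virili, *A poisonous example to explicit resolutions of unbounded complexes*, arXiv:2407.09741.

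[HX] A. Hogadi, C. Xu, *Products, homotopy limits and applications*, arXiv:0902.4016.

[Ka] R. Kanda, *Non-exactness of direct products of quasi-coherent sheaves*, Doc. Math. 24 (2019); arXiv:1810.08752.

[LN] J. Lipman, A. Neeman, *Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor*, Illinois J. Math. 51 (2007).

[Ne] A. Neeman, *Non-left-complete derived categories*, Math. Res. Lett. 18 (2011).

[P1] L. Positselski, *Roos axiom holds for quasi-coherent sheaves*, arXiv:2407.13651.

[P2] L. Positselski, *Contraherent cosheaves on schemes*, arXiv:1209.2995 (numbering as cited in [P1]).

[Ro] J.-E. Roos, *Derived functors of inverse limits revisited*, J. London Math. Soc. (2) 73 (2006).

[SB] *Semi-Bousfield classes and nonmonotone perversities*, preprint, arXiv:2605.30262.

[SGA6] P. Berthelot, A. Grothendieck, L. Illusie, *Théorie des intersections et théorème de Riemann–Roch*, Lecture Notes in Math. 225, Springer, 1971.

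[St] The Stacks Project Authors, *The Stacks Project*.

[TT] R. Thomason, T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, The Grothendieck Festschrift III, Birkhäuser, 1990.
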